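\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}

\title{On the Mahler measure of Jones polynomials and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic knots of bounded volume whose Jones polynomials are cyclotomic and have unbounded span. So twist number cannot be replaced by volume in a theorem of Champanerkar and Kofman. For hyperbolic alternating links we bound the Mahler measure of the Jones polynomial from below. If the average twist region has at most $2-\varepsilon$ crossings, the logarithmic Mahler measure lies between two constant multiples of the volume. The main tools are an operator on the skein module of the solid torus, and an inequality for the zeros of the Jones polynomial of any link.
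\end{abstract}
\maketitle

\section{Introduction}

Under twisting, both the volume of a hyperbolic link $L$ and the Mahler measure $M(V_L)$ of its Jones polynomial approach a limit \cite{CK05}, and knots with few ideal tetrahedra tend to have small $M(V_L)$ \cite{CKP}. The extreme case is $M(V_L)=1$, when $V_L$ is called \emph{cyclotomic}. Champanerkar and Kofman \cite{CK06} proved that links with cyclotomic Jones polynomials of unbounded span have unbounded twist number. For prime alternating links, they deduced that the volume is unbounded. They left open whether any such sequence of hyperbolic knots exists. We show that one exists, and that its volume can stay bounded.

\begin{thm}\label{cyc}
There are knots $K_k$, $k\ge 3$, with cyclotomic Jones polynomials
$$V_{K_k}(t)=\frac{t^{N/2}+t^{-N/2}}{t^{1/2}+t^{-1/2}},\qquad N=k^2-k-1,$$
such that for all large $k$, $K_k$ is hyperbolic and $\Vol(S^3\setminus K_k)$ is bounded independently of $k$.
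\end{thm}

These polynomials were first realized by Mroczkowski \cite{Mr}, using prime $(1,1)$--knots given by arrow diagrams, and our knots are modeled on his. What is new in Theorem \ref{cyc} is the hyperbolicity and the volume bound.

One would also like to know when large volume forces large Mahler measure. Silver asked whether $M(V_L)$ can be bounded on links of unbounded volume, and Stoimenow raised the related problem of finding prime alternating knots with cyclotomic Jones polynomials \cite[Question 8.2]{St}. For an alternating link $L$, let $c(L)$ be the crossing number, and let $\tau(L)$ be the number of twist regions in a reduced, twist--reduced alternating diagram.

\begin{thm}\label{alt}
If $L$ is a hyperbolic alternating link with $c(L)<2\tau(L)$, then
$$\log M(V_L)\ \ge\ \frac{\bigl(2\tau(L)-c(L)\bigr)^2}{142\,\tau(L)}\qquad\text{and}\qquad M(V_L)>1.14 .$$
\end{thm}

Combined with Lackenby's volume bounds, this gives:

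\begin{cor}\label{vol}
If $L$ is a hyperbolic alternating link with $c(L)\le(2-\varepsilon)\,\tau(L)$, where $\varepsilon>0$, then
$$\frac{\varepsilon^2}{1500}\,\Vol(S^3\setminus L)\ \le\ \log M(V_L)\ \le\ 4\,\Vol(S^3\setminus L).$$
\end{cor}

Every alternating diagram without bigons satisfies the hypothesis with $\varepsilon=1$. The upper bound comes from \cite{CK06}; see also \cite{SSW}. Dasbach and Lin \cite{DL} estimated the volume from two coefficients of $V_L$, but large coefficients do not force large Mahler measure, as powers of a cyclotomic polynomial show. The second inequality of Theorem \ref{alt} settles Lehmer's problem for this class of Jones polynomials.

The factor $2$ in Theorem \ref{alt} is best possible: the knots $4_1$ and $8_9$ have $c=2\tau$ and cyclotomic Jones polynomials. We do not settle the range $c\ge 2\tau$. In particular, we do not know whether infinitely many prime alternating links have cyclotomic Jones polynomials.

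In Section 2 we define $K_k$ and compute its bracket. In Section 3 we bound the values of any Jones polynomial by its span and Mahler measure. The two theorems are proved in Sections 4 and 5.

\section{The bracket of a $(1,1)$--knot}

We use the Kauffman bracket with $\delta=-A^2-A^{-2}$, so that $V_L(A^{-4})=(-A)^{-3w}\langle L\rangle$ for a diagram of writhe $w$. Let $q=A^4$.

Let $W=(\R/\Z)\times[0,1]\times[-1,1]$, with coordinates $(\theta,u,h)$, oriented so that $(\theta,h,u)$ is a positive frame. Diagrams are drawn in the annulus $h=0$, viewed from $h>0$. Mark the points $P=(0,0,0)$ and $Q=(\frac12,1,0)$ on the torus $\Sigma=\partial W$. Let $x_j$ be the arc in the annulus that lifts to the segment from $(0,0)$ to $(j+\frac12,1)$.

The skein module of a thickened surface is free on the crossingless diagrams without trivial circles \cite{Pr}. So the skein module $\mathcal S$ of $W$ with endpoints $P,Q$ has basis $\{x_j\}$, and we identify it with $\Z[A^{\pm1},X^{\pm1}]$ by $x_j=X^j$. Adding a core circle below or above a diagram multiplies it by
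$$z_-=AX+A^{-1}X^{-1}\qquad\text{or}\qquad z_+=A^{-1}X+AX^{-1},$$
respectively.

Consider two loops in $\Sigma\setminus P$ based at $Q$. The longitude $\lambda=\{u=1,\ h=0\}$ is oriented by $\theta$. The meridian $\mu=\Sigma\cap\{\theta=\frac12\}$ leaves $Q$ across the top face and returns across the bottom face. Let $\xi$ and $\eta$ be the homeomorphisms of $W$ that drag $Q$ once around $\lambda$ and $\mu$. They act on $\mathcal S$, up to a unit that depends on the framing at $Q$. Clearly $\xi$ acts as multiplication by $X$.

\begin{prop}\label{Y}
The map $\eta$ acts on $\mathcal S$ as the operator
$$(Yf)(X)=\frac{(X^2-A^6)\,f(A^{-2}X)-A^2(1-q)\,f(X^{-1})}{X^2-A^2}.$$
\end{prop}

This is a Demazure--Lusztig operator, familiar from double affine Hecke algebras \cite{Ch}. It plays the role of the kink formula in \cite{Mr}.

\begin{proof}
Let $\mathcal S'$ be the skein module with endpoints $P$ and $Q'=(\frac12,0,0)$. It has basis $z^na_\pm$, where $z$ is the core and $a_\pm$ is the short arc from $P$ to $Q'$ in the direction $\pm\theta$. On this basis, and hence on $\mathcal S'$, adding a core above or below gives the same result.

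Dragging $Q$ to $Q'$ across the top or bottom face gives isomorphisms $F_\pm\colon\mathcal S\to\mathcal S'$, and $\eta$ acts as $F_-^{-1}F_+$. On diagrams, the strand at $Q$ turns toward increasing $\theta$ and runs back to $Q'$, over everything for $F_+$ and under everything for $F_-$. This adds no crossing to $x_0$ and one curl to $x_{-1}$. Thus
$$F_\pm(1)=a_+,\qquad F_\pm(X^{-1})=-A^{\pm3}a_-,\qquad F_\pm(z_\mp f)=z\,F_\pm(f).$$
Therefore $F_-^{-1}F_+$ fixes $1$, sends $X^{-1}$ to $A^6X^{-1}$, and turns multiplication by $z_-$ into multiplication by $z_+$. The operator $Y$ has the same three properties; the last holds because both substitutions in its formula send $z_-$ to $z_+$. Since $1$ and $X^{-1}$ generate $\mathcal S$ over $\Z[A^{\pm1},z_-]$, the two operators agree.
\end{proof}

Form $S^3$ by attaching a solid torus $W'$ with meridian $\ell=\lambda-\mu$. Push $x_j$ onto the upper half of $\Sigma$. There is an arc $\sigma$ in the lower half, independent of $j$, that closes it to a simple curve in the class $(j+1)\lambda-\mu=(j+1)\ell+j\mu$. Let $x'$ be $\sigma$ pushed into $W'$.

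\begin{defn}
Let $\varphi_k=\xi^{-k}(\xi\eta)^k$. We define $K_k=\varphi_k(x_0)\cup x'$.
\end{defn}

Closing a tangle by $x'$ and taking the bracket gives a linear map $E\colon\mathcal S\to\Z[A^{\pm1}]$. Since $\mu$ links the core of $W$ negatively, $x_j\cup x'$ is the left--handed $(j,j+1)$ torus knot. We frame $x'$ so that these knots have the framing $-j(j+1)$ induced by $\Sigma$. Jones' formula for torus knots \cite{Jo} then gives
$$(1-q^2)\,E(X^j)=A^{-j^2-5j}\,(1-q^{j+1}-q^{j+2}+q^{2j+1}).$$
This holds for all $j\in\Z$, as both sides are invariant under $j\mapsto-1-j$. Let $\Gamma$ be the linear map with $\Gamma(X^j)=A^{-j(j+1)}$, and let $D=X^2+\delta+X^{-2}$. The formula becomes
\begin{equation}\label{closure}
(1-q^2)\,E(f)=A^6\,\Gamma(Df).
\end{equation}

\begin{lemma}\label{gk}
For $k\ge0$, we have $D\cdot(XY)^k(1)=A^{-k(k-1)}g_k$, where
$$g_k=X^{k+2}-A^{-2}(1+q^k)X^k+q^kX^{k-2}+A^{2k-2}(1-q)X^{-k}.$$
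\end{lemma}

\begin{proof}
Note that $g_0=D=X^{-2}(X^2-A^2)(X^2-A^{-2})$, and that
$$D(X^{-1})=D(X),\qquad D(A^{-2}X)=A^{-4}X^{-2}(X^2-A^6)(X^2-A^2).$$
So if $g=Df$, Proposition \ref{Y} gives
$$(X^2-A^2)\,D\cdot Yf=(A^4X^2-A^2)\,g(A^{-2}X)-A^2(1-q)\,g(X^{-1}).$$
Put $g=g_k$ on the right. The terms with $-k$ in the exponent of $X$ add up to $(1-q)X^{-k-2}(X^2-A^2)$. The others add up to
$$A^{-2k}X^{k-2}(X^2-A^2)\bigl(X^4-A^{-2}(1+q^{k+1})X^2+q^{k+1}\bigr).$$
Hence $D\cdot XYf=A^{-2k}g_{k+1}$, and the lemma follows by induction.
\end{proof}

\begin{prop}\label{jones}
The Jones polynomial of $K_k$ is the one stated in Theorem \ref{cyc}.
\end{prop}

\begin{proof}
With $N=k^2-k-1$,
\begin{align*}
\Gamma(X^{-k}g_k)&=A^{-6}-A^{-2}(1+q^k)+A^{-2}q^k+(1-q)A^{-4k^2+4k-2}\\
&=A^{-6}(1-q)(1+q^{-N}).
\end{align*}
By \eqref{closure} and Lemma \ref{gk}, $V_{K_k}(t)$ is a unit times $(1+t^N)/(1+t)$. The unit is determined by $V(1)=1$ and $V'(1)=0$, which hold for every knot \cite{Jo}.
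\end{proof}

\section{Mahler measure inequalities}

For any link $L$, write
$$V_L(t)=\pm t^{b}f(-t),\qquad f(s)=a_0+a_1s+\dots+a_ds^d\in\Z[s],\qquad a_0a_d\ne0.$$
Thus $d$ is the span of $V_L$. Let $f^*(s)=s^df(1/s)$ and $m=\log M(V_L)$. Summing over the zeros $z$ of $f$ with multiplicity, we have $m=\log|a_d|+\sum\log\max(1,|z|)$, and so
\begin{equation}\label{jensen}
\sum\bigl|\log|z|\bigr|=2m-\log|a_0a_d|.
\end{equation}

We use an auxiliary polynomial, as Smyth \cite{Sm84} did for the trace problem, and extend the resulting inequality off the unit circle by the maximum principle, as in Zagier \cite{Za}. Let
$$y(z)=z+2+z^{-1},\qquad R(y)=y^4(y-1)^4(y^2-3y+1).$$
If $|z|=1$ then $y(z)\in[0,4]$.

\begin{lemma}\label{aux}
For $y\in[0,4]$, we have $\ \frac32-y+\frac16\log|R(y)|\le0$.
\end{lemma}

\begin{proof}
We must show that $H(y)=6y-\log|R(y)|\ge9$. The function $y^4(y-1)^4e^{-6y}$ increases on $[1,2]$ and decreases on $[2,4]$. Also $|y^2-3y+1|$ is at most $\frac54$ on $[1,3]$ and at most $5$ on $[3,4]$. Hence $H\ge12-\log20>9$ on $[1,3]$, and $H\ge18-\log6480>9$ on $[3,4]$.

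The point $(3-\sqrt5)/2=0.38\ldots$ cuts $(0,1)$ into two intervals. On each of them $H$ is convex, so it lies above its tangent lines. We have $H(0.22)>9.3$ and $H(0.52)>9.9$, and $|H'|<0.5$ at both points. So $H>9$ on both intervals.
\end{proof}

The next lemma is the only place in this section where we use that $f$ comes from a link. Special values were used to exclude cyclotomic factors of $V_L$ in \cite{Mr}.

\begin{lemma}\label{res}
Write $f=\Phi_5^n\,p$, where $\Phi_5=1+s+s^2+s^3+s^4$ does not divide $p$. Then
$$\sum_{p(z)=0}\log|R(y(z))|\ \ge\ -10\log|a_0a_d|.$$
\end{lemma}

\begin{proof}
The polynomial $z^{10}R(y(z))$ has integer coefficients and degree $20$. Its zeros are the primitive roots of unity of orders $2$, $3$ and $5$. Now $|V_L(1)|$ is a power of $2$, and $|V_L(e^{\pi i/3})|$ is a power of $\sqrt3$ \cite{Jo,LM}. So $f$ does not vanish at the roots of unity of order $2$ or $3$. Hence the resultant of $p$ and $z^{10}R(y(z))$ is a nonzero integer. Its absolute value is $|a_0a_d|^{10}\prod|R(y(z))|$.
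\end{proof}

\begin{prop}\label{value}
Let $0<r\le1$ and $B=1+\frac r2+r^2$. For every link,
$$\log|f(r)f^*(r)|\ \le\ d\log B+\Bigl(2+\frac{10r}{3B}\Bigr)m.$$
\end{prop}

\begin{proof}
We have $(1-rz)(1-r/z)=B+r(\frac32-y(z))$, which is nonnegative for $|z|=1$. By concavity of the logarithm,
\begin{equation}\label{concave}
\log|(1-rz)(1-r/z)|\le\log B+\frac rB\Bigl(\frac32-y(z)\Bigr)\qquad\text{for }|z|=1.
\end{equation}
The mean of $y$ over the zeros of $\Phi_5$ is $\frac32$, so \eqref{concave} gives $\Phi_5(r)^2\le B^4$. It therefore suffices to prove the inequality for the factor $p$ of Lemma \ref{res}. Define
$$U(z)=\log|(1-rz)(1-r/z)|+\frac r{6B}\log|R(y(z))|,\qquad \kappa=1+\frac{5r}{3B}.$$
By \eqref{concave} and Lemma \ref{aux}, $U\le\log B$ on the unit circle. The function $U(z)-\kappa\log|z|$ is subharmonic for $z\neq 0$ and bounded near $\infty$, and $U(1/z)=U(z)$. By the maximum principle,
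$$U(z)\le\log B+\kappa\,\bigl|\log|z|\bigr|\qquad\text{for all }z\ne0.$$
Sum this over the zeros of $p$. Since $|p(r)p^*(r)|=|a_0a_d|\prod|(1-rz)(1-r/z)|$, Lemma \ref{res} and \eqref{jensen} give
$$\log|p(r)p^*(r)|-\kappa\log|a_0a_d|\ \le\ \deg(p)\log B+\kappa\,(2m-\log|a_0a_d|).\qedhere$$
\end{proof}

\begin{example}
Taking $r=1$ bounds the determinant of every link:
$$\det(L)\le(5/2)^{d/2}\,M(V_L)^{5/3}.$$
\end{example}

\begin{prop}\label{trace}
If $a_0=a_d=1$, then $\ a_1+a_{d-1}-\frac d2\le\frac{10}3m+4\sinh m$.
\end{prop}

\begin{proof}
The left side is the sum of $\frac32-\re y(z)$ over the zeros of $f$. The zeros of $\Phi_5$ contribute $0$ in total, so we may sum over the zeros of $p$. The function
$$-\tfrac12-2\re(1/z)+\tfrac16\log|R(y(z))|-\tfrac53\log|z|$$
is subharmonic for $z\neq 0$ and bounded near $\infty$. By Lemma \ref{aux} it is nonpositive for $|z|=1$, and hence for $|z|\ge1$. In that range $|\re z-\re(1/z)|\le|z|-|z|^{-1}$. Using the symmetry $z\mapsto1/z$, we get for all $z\ne0$
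$$\tfrac32-\re y(z)+\tfrac16\log|R(y(z))|\le\tfrac53\bigl|\log|z|\bigr|+2\sinh\bigl|\log|z|\bigr|.$$
The values $\bigl|\log|z|\bigr|$ add up to $m$ over the zeros outside the unit circle, and also over those inside. Since $\sinh$ is superadditive on $[0,\infty)$, the result follows from Lemma \ref{res}.
\end{proof}

\section{Hyperbolic knots with cyclotomic Jones polynomials}

An arc $x$ in a solid torus is \emph{trivial} if it cobounds an embedded disk with an arc in the boundary. Any such boundary arc is a \emph{shadow} of $x$. We use the following description of satellite $(1,1)$--knots; see also Morimoto and Sakuma \cite{MS}.

\begin{thm}[Hayashi \cite{Ha}]\label{hay}
Suppose a Heegaard torus $\Sigma$ of $S^3$ cuts a satellite knot into two trivial arcs. Then these arcs have shadows that are both disjoint from one essential simple closed curve in $\Sigma$.
\end{thm}

\begin{lemma}\label{shadow}
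Let $x$ be a trivial arc in a solid torus, and let $\Delta$ be a meridian disk disjoint from $x$. Every shadow of $x$ can be isotoped off $\partial\Delta$, keeping its ends fixed.
\end{lemma}

\begin{proof}
Isotope the shadow $s$ to meet $\partial\Delta$ minimally, and suppose they still meet. Let $Z$ be the annulus obtained by cutting the boundary torus along $\partial\Delta$. Choose a disk bounded by $x\cup s$ that meets $\Delta$ only in arcs, and take an outermost subdisk disjoint from $x$. It meets $Z$ in an arc of $s$ with both ends on the same boundary circle. This arc cuts off a disk $Z'\subset Z$.

By minimality $Z'$ contains an end of $x$. Since $x$ misses $\Delta$ and the subdisk, $Z'$ contains both ends. So both end segments of $s$ run to that same boundary circle. No arc of $s\cap Z$ has both ends on the other circle, for it would cut off a disk containing neither end of $x$. Thus $s$ meets the two boundary circles of $Z$ in different numbers of points, which is impossible.
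\end{proof}

\begin{proof}[Proof of Theorem \ref{cyc}]
The Jones polynomial is given by Proposition \ref{jones}.

\smallskip\noindent\textbf{Step 1: Hyperbolicity.}
Both positive and negative powers of $t$ occur in $V_{K_k}$, so $K_k$ is neither trivial nor a torus knot. By Thurston \cite{Th82}, it suffices to show that $K_k$ is not a satellite for large $k$. Suppose it is. Let $s$ and $s'$ be shadows of $\varphi_k(x_0)$ and $x'$ that miss an essential curve $\gamma$, as in Theorem \ref{hay}.

Identify $\Sigma$ with $\R^2/\Z^2$, so that $P$ lifts to $\Z^2$, and $\lambda$, $\mu$ have directions $(1,0)$, $(0,1)$. Follow $s$ from $P$ to $Q$ and return along $s'$. This loop lifts to a path $\alpha$ from $0$ to a lattice point $e$, with interior in $\R^2\setminus\Z^2$. Close $\alpha$ by the segment from $e$ to $0$, and let $w(v)$ be the winding number about a lattice point $v$ not on that segment. It depends only on the homotopy class of $\alpha$ among such paths.

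An isotopy fixing $P$ makes $\gamma$ straight. Then $\alpha$ lies in the strip between two adjacent lifts of $\gamma$, whose lattice points lie on one line. Hence
\begin{equation}\label{line}
\text{the lattice points $v$ with $w(v)\ne0$ are collinear.}
\end{equation}

We now compute $w$ in a second way. We have $s=\varphi_k(s_0)$, where $s_0$ is a shadow of $x_0$. Since $\varphi_k$ drags $Q$ along a loop that misses $P$, the path $s$ is homotopic in the above sense to $s_0\cdot(\mu\lambda)^k\cdot\lambda^{-k}$. By Lemma \ref{shadow}, we may take $s_0$ disjoint from a fixed meridian of $W$, and $s'$ disjoint from a fixed meridian of $W'$. These meridians have directions $(0,1)$ and $(1,-1)$.

So there are an integer $n$, and a constant $\rho$ independent of $k$, such that $\alpha$ is homotopic to a path with four pieces, whose ends lie within $\rho$ of
$$0,\qquad (0,n),\qquad (k,n+k),\qquad (0,n+k),\qquad e.$$
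The first three pieces stay within $\rho$ of the vertical, diagonal and horizontal lines that bound the triangle $T$ with vertices $(0,n)$, $(k,n+k)$, $(0,n+k)$. The last piece stays within $\rho$ of the line $\Lambda$ through $(0,n+k)$ with direction $(1,-1)$. Let $T'$ be the possibly degenerate triangle with vertices $0$, $(0,n+k)$, $e$. If $v$ is farther than $\rho$ from these four lines, then $w(v)$ is the sum of the winding numbers of $\partial T$ and $\partial T'$ about $v$.

The line $\Lambda$ cuts $T$ into two right isosceles triangles with hypotenuse of length $k$. Two vertices of $T'$ are within $\rho$ of $\Lambda$, so $T'$ is within $\rho$ of a half-plane bounded by $\Lambda$. Take the half of $T$ in the opposite half-plane. Then $w(v)=\pm1$ for all its lattice points farther than $\rho$ from its boundary. For large $k$ these points are not collinear, which contradicts \eqref{line}.

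\smallskip\noindent\textbf{Step 2: The volume bound.}
The loop $\mu\lambda$ is homotopic in $\Sigma\setminus P$ to a simple loop $\nu$. Dragging $Q$ around a simple loop acts on $(\Sigma,P,Q)$ as a pair of opposite Dehn twists, about the two boundary curves of a neighborhood of the loop. So $\varphi_k$ acts as a product of Dehn twists about four fixed curves, two parallel to $\nu$ and two parallel to $\lambda$, each with exponent $\pm k$.

Place these curves on four successive levels of a collar of $\Sigma$ that meets $K_0$ in vertical arcs. Together with $K_0$ they form a five--component link $J$, independent of $k$. Regluing a level by the $k$th power of a Dehn twist is Dehn surgery on the twisting curve. Hence the exterior of $K_k$ is a Dehn filling of the exterior of $J$. Dehn filling does not increase simplicial volume, and for hyperbolic manifolds simplicial volume is proportional to volume \cite[Section 6.5]{Th79}. This gives the bound.
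\end{proof}

\section{Alternating links}

Let $T_G(x,y)$ be the Tutte polynomial of a graph $G$. If $G$ is connected and has no loops, let $\beta(G)$ be the first Betti number of the simple graph obtained by merging parallel edges. The following lemma adapts a known lower bound for the number of acyclic orientations \cite{GKKS}.

\begin{lemma}\label{graph}
If $G$ is a connected planar graph with $v$ vertices and no loops, then for $0<r<1$,
$$r^{v-1}\,T_G(1/r,\,r)\ \ge\ (1+4r)^{\beta(G)/4}.$$
\end{lemma}

\begin{proof}
The coefficients of $T_G$ are nonnegative, so it suffices to bound $T_G(1/r,0)$. This value is unchanged by merging parallel edges, so assume $G$ is simple.

Let $z=1/r-1>0$. For a graph $H$ with chromatic polynomial $\chi_H$, let $C_H=|\chi_H(-z)|$. Then $C_G=z\,T_G(1/r,0)$, and $C_H=C_{H-e}+C_{H/e}$ for each non-loop edge $e$. In particular, adding such an edge does not decrease $C_H$. Let $u$ be a vertex of $G$ of degree $n$, and delete its edges one at a time. Each of the $n$ contracted graphs that appear is loopless and contains $G-u$ as a spanning subgraph. Hence
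$$C_G\ge(z+n)\,C_{G-u}.$$

If $v\ge2$, Euler's formula shows that an end block of $G$ has two vertices of degree at most $5$ in that block. One of them is not a cut vertex of $G$. Removing such vertices successively, we get
$$r^{v-1}\,T_G(1/r,0)\ge\prod_{i=1}^{v-1}\bigl(1+(n_i-1)r\bigr),\qquad 1\le n_i\le5,\qquad\sum(n_i-1)=\beta(G).$$
Finally, $1+jr\ge(1+4r)^{j/4}$ for $0\le j\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Write $c=c(L)$, $\tau=\tau(L)$ and $n=2\tau-c\ge1$. Let $G$ and $G^*$ be the checkerboard graphs of a reduced, twist--reduced alternating diagram of $L$. They are $2$--connected, and their vertex numbers satisfy $v+v^*=c+2$. By Thistlethwaite \cite{Thi}, after possibly exchanging the two graphs, the polynomials of Section 3 are
$$f^*(s)=s^{v-1}\,T_G(1/s,s),\qquad f(s)=s^{v^*-1}\,T_{G^*}(1/s,s).$$
They have nonnegative coefficients, $d=c$, and $a_0=a_d=1$. As in \cite{DL},
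\begin{equation}\label{tw}
a_1+a_{d-1}=\beta(G)+\beta(G^*)=\tau .
\end{equation}
For the second equality, note that the Betti numbers of $G$ and $G^*$ add up to $c$, and a twist region with $j$ crossings gives $j$ parallel edges in one of them.

Lemma \ref{graph} and Proposition \ref{value} give, for $0<r<1$,
$$\frac\tau4\log(1+4r)\ \le\ c\log\Bigl(1+\frac r2+r^2\Bigr)+\Bigl(2+\frac{10r}3\Bigr)m.$$
Since $x-x^2/2\le\log(1+x)\le x$ for $x\ge0$, and $c<2\tau$, it follows that
$$\Bigl(2+\frac{10r}3\Bigr)m\ \ge\ \frac{nr}2-4\tau r^2.$$
Take $r=n/(16\tau)$, which is at most $1/16$ because $c\ge\tau$. The right side becomes $n^2/(64\tau)$, so $m\ge n^2/(142\tau)$.

For the second inequality there are two cases.

\smallskip\noindent\textbf{Case 1.} Suppose $n\ge2$. Proposition \ref{trace} and \eqref{tw} give $1\le\frac{10}3m+4\sinh m$. So $m>0.135$, and $M(V_L)>1.14$.

\smallskip\noindent\textbf{Case 2.} Suppose $n=1$. Then $d$ is odd, so $f^*(-1)=-f(-1)\ne0$, while $f^*(1)=f(1)\neq0$. Thus $f\ne\pm f^*$, and $f$ has a nonreciprocal irreducible factor. By Smyth \cite{Sm71}, its Mahler measure exceeds $1.32$.
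\end{proof}

\begin{proof}[Proof of Corollary \ref{vol}]
Let $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. By \cite{La} with its appendix, and by \cite{AST},
$$\tfrac12v_8(\tau-2)\le\Vol(S^3\setminus L)\le10v_3(\tau-1).$$
Theorem \ref{alt} gives $m\ge\varepsilon^2\tau/142$, and the lower bound follows. By \cite[Proposition 3.5]{CK06}, $m\le\tau\log8$. The upper bound follows because $\Vol(S^3\setminus L)\ge2v_3$ \cite{CM}.
\end{proof}

\begin{example}
The hypothesis of Theorem \ref{alt} holds whenever the volume per crossing is large. The bound of Dasbach and Tsvietkova \cite[Theorem 2.3]{DT} implies $\Vol(S^3\setminus L)\le2v_3(\tau+c)$. So if $L$ is a hyperbolic alternating link with $\Vol(S^3\setminus L)\ge(3+\varepsilon)\,v_3\,c$, then $2\tau-c\ge\varepsilon c$, and
$$\log M(V_L)\ge\varepsilon^2c/142.$$
In particular, $M(V_L)$ is exponential in the crossing number along any sequence of alternating links whose volume per crossing tends to its supremum $v_8$.
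\end{example}

\begin{thebibliography}{99}

\bibitem{AST} I Agol, P Storm, W Thurston, \emph{Lower bounds on volumes of hyperbolic Haken $3$--manifolds}, J. Amer. Math. Soc. 20 (2007) 1053--1077

\bibitem{CM} C Cao, G\,R Meyerhoff, \emph{The orientable cusped hyperbolic $3$--manifolds of minimum volume}, Invent. Math. 146 (2001) 451--478

\bibitem{CK05} A Champanerkar, I Kofman, \emph{On the Mahler measure of Jones polynomials under twisting}, Algebr. Geom. Topol. 5 (2005) 1--22

\bibitem{CK06} A Champanerkar, I Kofman, \emph{On links with cyclotomic Jones polynomials}, Algebr. Geom. Topol. 6 (2006) 1655--1668

\bibitem{CKP} A Champanerkar, I Kofman, E Patterson, \emph{The next simplest hyperbolic knots}, J. Knot Theory Ramifications 13 (2004) 965--987

\bibitem{Ch} I Cherednik, \emph{Double affine Hecke algebras}, Cambridge Univ. Press (2005)

\bibitem{DL} O Dasbach, X-S Lin, \emph{A volumish theorem for the Jones polynomial of alternating knots}, Pacific J. Math. 231 (2007) 279--291

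\bibitem{DT} O Dasbach, A Tsvietkova, \emph{A refined upper bound for the hyperbolic volume of alternating links and the colored Jones polynomial}, Math. Res. Lett. 22 (2015) 1047--1060

\bibitem{GKKS} W Goddard, C Kenyon, V King, L Schulman, \emph{Optimal randomized algorithms for local sorting and set-maxima}, SIAM J. Comput. 22 (1993) 272--283

\bibitem{Ha} C Hayashi, \emph{Satellite knots in $1$--genus $1$--bridge positions}, Osaka J. Math. 36 (1999) 711--729

\bibitem{Jo} V\,F\,R Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987) 335--388

\bibitem{La} M Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I Agol and D Thurston, Proc. London Math. Soc. 88 (2004) 204--224

\bibitem{LM} W\,B\,R Lickorish, K Millett, \emph{Some evaluations of link polynomials}, Comment. Math. Helv. 61 (1986) 349--359

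\bibitem{MS} K Morimoto, M Sakuma, \emph{On unknotting tunnels for knots}, Math. Ann. 289 (1991) 143--167

\bibitem{Mr} M Mroczkowski, \emph{Infinitely many roots of unity are zeros of some Jones polynomials}, arXiv:2102.10364

\bibitem{Pr} J Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. 16 (1999) 45--66

\bibitem{SSW} D Silver, A Stoimenow, S Williams, \emph{Euclidean Mahler measure and twisted links}, Algebr. Geom. Topol. 6 (2006) 581--602

\bibitem{Sm71} C Smyth, \emph{On the product of the conjugates outside the unit circle of an algebraic integer}, Bull. London Math. Soc. 3 (1971) 169--175

\bibitem{Sm84} C Smyth, \emph{The mean values of totally real algebraic integers}, Math. Comp. 42 (1984) 663--681

\bibitem{St} A Stoimenow, \emph{Non-triviality of the Jones polynomial and the crossing numbers of amphicheiral knots}, arXiv:math/0606255

\bibitem{Thi} M Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology 26 (1987) 297--309

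\bibitem{Th79} W Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton (1979)

\bibitem{Th82} W Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982) 357--381

\bibitem{Za} D Zagier, \emph{Algebraic numbers close to both $0$ and $1$}, Math. Comp. 61 (1993) 485--491

\end{thebibliography}
\end{document}
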